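\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[colorlinks]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\spn}{\mathrm{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
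\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A dichotomy for grid hypergraph varieties, their rational points,\\ and the intersection axiom with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the variety of $k\times\ell$ arrays of vectors in $\CC^d$ whose columns have rank less than $s$ and whose rows have rank less than $t$. It comes from two conditional independence (CI) statements with hidden variables, and Clarke, Grace, Mohammadi and Motwani asked for its irreducible components and their rational points. We prove a dichotomy that covers every triple $(d,s,t)$. (1) If $s=t=2$ or $s=t=d$, the components are rational varieties indexed by set partitions. (2) For every other triple, every affine scheme of finite type over $\QQ$ occurs as an open piece, up to smooth rational fibres, once $k$ and $\ell$ are large. Deciding whether a component has a smooth rational point is then equivalent to Hilbert's tenth problem over $\QQ$. (3) For components without structural zeros the same dichotomy holds, with exceptions $s=2$, $s=t=3$ and $s=t=d$, and we list these components in each exceptional case. As applications, we find the exact range of the intersection axiom with hidden variables, and we show that two fixed CI statements on five random variables produce arbitrary singularities at strictly positive distributions.
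\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

A conditional independence (CI) statement about discrete random variables is a rank condition on slices of a probability table. This places CI models at the meeting point of algebraic statistics, determinantal varieties and realization spaces of matroids. The basic example is the \emph{intersection axiom}: a strictly positive distribution with $X\perp Y_1\mid Y_2$ and $X\perp Y_2\mid Y_1$ satisfies $X\perp\{Y_1,Y_2\}$. This paper concerns the same two hypotheses with hidden variables added to the conditioning sets:
\begin{equation}\label{eq:CI}
X\perp Y_1\mid\{Y_2,H_1\}\qquad\text{and}\qquad X\perp Y_2\mid\{Y_1,H_2\}.
\end{equation}

Let $X,Y_1,Y_2,H_1,H_2$ have $d,k,\ell,s-1,t-1$ states. The distribution of $(X,Y_1,Y_2)$ is a $k\times \ell$ array of vectors of length $d$. Under \eqref{eq:CI} it lies in the \emph{grid hypergraph variety}
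\[
V_{\Delta^{s,t}}=\big\{(x_{ij})\in(\CC^d)^{k\times\ell}:\ \text{every column has rank}<s,\ \text{every row has rank}<t\big\}.
\]
By symmetry, and to exclude trivial cases, we always assume that $2\le s\le t\le d$, $k\ge s$ and $\ell\ge t$.

Clarke, Grace, Mohammadi and Motwani \cite[Question~1.1]{CGMM} asked what the irreducible components of this variety are, and which of them have rational points. The components are known for $s=t=2$ \cite{Fink,HHHKR,Rauh}, for several families with $s=2$ \cite{CMR,CMM,AALMS}, and, by a large computation, for the $3\times4$ grid with $d=s=t=3$ \cite{PS}. For $s=t=d\ge3$ the variety is the circuit variety of a paving matroid, of a kind studied by Liwski and Mohammadi \cite{LM1,LM2}. In general, \cite[Theorem~7.5]{CGMM} shows that there is a unique minimal matroid when $d\le s+t-3$. In the other direction, \cite[Theorem~7.7]{CGMM} shows that every matroid is a restriction of a dependent matroid for some $\Delta^{s,t}$. There $t$ varies with the matroid, and the dependent matroid is not shown to give a component.

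We determine how complicated the components can be for each fixed $(d,s,t)$. We regard $V_{\Delta^{s,t}}$ as a scheme over $\QQ$, defined by minors. A \emph{tower} is a surjective morphism built from open subsets of Grassmann bundles; see Definition~\ref{def:tower}. Towers preserve singularities up to smooth factors, components up to stable birational equivalence, and the existence of rational points.

\begin{theorem*}[Theorems~\ref{thm:universal} and~\ref{thm:hyperplane}]
If $s=t=2$ or $s=t=d$, then for all $k,\ell$ the components of $V_{\Delta^{s,t}}$ are rational over $\QQ$ and are indexed by explicit set partitions. For every other triple $(d,s,t)$, every affine scheme $Z$ of finite type over $\QQ$ and all large $k,\ell$, some open subscheme of $V_{\Delta^{s,t}}$ is a tower over $Z$.
\end{theorem*}

Thus, outside two families, these varieties satisfy Murphy's law in the sense of Vakil \cite{Vakil}, in characteristic zero. In the Mn\"ev--Sturmfels theorem \cite{Mnev,Sturmfels} one designs a matroid to encode $Z$. Here nothing can be designed, since the variety depends only on the integers $k$ and $\ell$. The theorem also applies in the range $d\le s+t-3$, for example to $(d,s,t)=(4,3,4)$, so a unique minimal matroid does not keep the components simple. For rational points we obtain the following.

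\begin{theorem*}[Corollary~\ref{cor:rational}]
Fix a triple other than $s=t=2$ or $s=t=d$. For large $k,\ell$ there is a component, defined over $\QQ$, with dense real points and no smooth rational point. Deciding whether a given component has a smooth rational point is Turing equivalent to Hilbert's tenth problem over $\QQ$.
\end{theorem*}

For statistics the most relevant components are those without structural zeros, which we call \emph{loopless}. They obey a second dichotomy, with a different boundary.

\begin{theorem*}[Theorems~\ref{thm:universal}, \ref{thm:hyperplane}, \ref{thm:lines} and~\ref{thm:axiom}]
If $s=2$, $s=t=3$ or $s=t=d$, the loopless components are rational and are given by an explicit irredundant list. For every other triple, the open subscheme in the first theorem can be chosen to consist of arrays with no zero entry.
\end{theorem*}

An intersection axiom with hidden variables is proposed in \cite[Remark~8.2]{CGMM}. Its conclusion $X\perp\{Y_1,Y_2\}\mid H_2$ corresponds to the locus $V_0\subseteq V_{\Delta^{s,t}}$ of arrays of total rank less than $t$. We find exactly when it is valid, in each of its two possible readings.

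\begin{theorem*}[Theorem~\ref{thm:axiom}]
The locus $V_0$ is a component if and only if $(k-s+1)(\ell-t+1)\ge(s-2)(t-1)$. It contains all strictly positive distributions of the model if and only if $s=2$.
\end{theorem*}

Finally, universality persists when $H_1$ and $H_2$ are observed (Theorem~\ref{thm:observed}). So the ordinary CI model of two statements on four variables has arbitrary singularities, and with five variables they occur inside the open probability simplex. Known universality and undecidability results for CI, such as those of Boege \cite{Boege} for Gaussian variables and Li \cite{Li} for discrete ones, use unboundedly many variables and statements. Here only two state spaces grow.

\medskip
\noindent\textbf{Strategy.}
\begin{itemize}
\item[(i)] Show that on every component the rows and columns generically have the largest allowed rank, so that they determine a configuration of subspaces (\S\ref{sec:spanning}).
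\item[(ii)] Show that a configuration gives an \emph{open} piece of the variety when each of its subspaces is shared by sufficiently many rows or columns (\S\ref{sec:lifts} and \S\ref{sec:cloning}). This cloning theorem is the main new tool.
\item[(iii)] Outside the exceptional cases, encode any rank three matroid by such a configuration (\S\ref{sec:universal}).
\item[(iv)] In the exceptional cases, classify the configurations and remove the redundant ones (\S\ref{sec:rational}).
\end{itemize}

\noindent\textbf{Outline of paper.} In \S\ref{sec:pre} we fix notation and recall the universality theorem for realization spaces. In \S\ref{sec:strata} we prove the cloning theorem. The two sides of the dichotomies are proved in \S\ref{sec:universal} and \S\ref{sec:rational}. In \S\ref{sec:CI} we return to probability distributions.

\section{Preliminaries}\label{sec:pre}

\subsection{Grid varieties.}
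Throughout we put
\[
a=s-1,\qquad b=t-1,\qquad\text{so that}\quad 1\le a\le b<d,\quad k>a,\quad \ell>b .
\]
Row $i$ of an array $x$ is $(x_{ij})_{j\in[\ell]}$ and column $j$ is $(x_{ij})_{i\in[k]}$. Let $\MV$ be the $\QQ$-scheme defined by the $t$-minors of the rows and the $s$-minors of the columns, and let $V=V_{\Delta^{s,t}}=\MV(\CC)$. Components are irreducible components over $\CC$. An array is \emph{loopless} if none of its entries is the zero vector, and a component is loopless if it contains a loopless array.

\begin{remark}
Every component is stable under rescaling of the entries and under $\GL_d$, hence under all linear maps $\CC^d\to\CC^d$. So every component contains the origin, and every loopless component contains the uniform distribution. The question of rational points has content only away from such degenerate arrays, which is why we ask for smooth rational points.
\end{remark}

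\subsection{Towers and realization spaces.}
All schemes are of finite type over $\QQ$.

\begin{definition}\label{def:tower}
A \emph{tower} is a composition of morphisms $Z'\to Z$ in each of which $Z'$ is an open subscheme, meeting every fibre, of a Grassmann bundle of a vector bundle on $Z$.
\end{definition}

Vector bundles and flag bundles are towers, and so is an open subscheme of a tower that still surjects onto the base. A tower $\Omega\to Z$ is smooth and surjective with geometrically irreducible fibres. Taking preimages is a bijection from the components of $Z$ to those of $\Omega$, and corresponding components are stably birational. For a subfield $K\subseteq\CC$, the $K$-points are Zariski dense in the fibre over each $K$-point of $Z$.

Let $M$ be a simple matroid of rank three with a distinguished circuit of size four. We write $\MR_M$ for the scheme of realizations of $M$ in $\PP^2$ that send this circuit to the standard projective frame. We use Lafforgue's form of the Mn\"ev--Sturmfels theorem. Its proof is an explicit von Staudt construction.

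\begin{theorem}[{\cite[Theorem~I.14]{Lafforgue}; see also \cite{LV}}]\label{thm:mnev}
For every affine scheme $Z$ there is such a matroid $M$ for which $\MR_M$ is isomorphic to an open subscheme of some $Z\times\mathbb{A}^N$ that surjects onto $Z$.
\end{theorem}

\subsection{Subspaces over local rings.}
Let $R$ be a local ring with residue field $\kappa$. A \emph{summand} is a direct summand of $R^d$, and a bar denotes reduction to $\kappa^d$.

\begin{lemma}\label{lem:local}
Let $P$ and $N_1,\dots,N_r$ be summands.
\begin{itemize}
\item[(i)] If $N_i\subseteq P$ for all $i$ and $\sum \bar N_i=\bar P$, then $\sum N_i=P$.
\item[(ii)] If $P\subseteq N_i$ for all $i$ and $\bigcap\bar N_i=\bar P$, then $\bigcap N_i=P$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is Nakayama's lemma. In (ii), the map of free modules $R^d/P\to\bigoplus R^d/N_i$ is injective after reduction, hence injective.
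\end{proof}

We also use the following criterion. A morphism $Z'\to Z$ is an open immersion if, for every local $R$, the map $Z'(R)\to Z(R)$ is injective and its image contains every point whose reduction comes from $Z'(\kappa)$. Indeed, such a morphism is \'etale and universally injective \cite[17.9.1]{EGA}.

\section{Stratifications by configurations of subspaces}\label{sec:strata}

\subsection{Spanning arrays.}\label{sec:spanning}
An array is \emph{spanning} if all its rows have rank exactly $b$ and all its columns have rank exactly $a$. These arrays form an open subscheme $\MV^\spn\subseteq\MV$. On it, row $i$ spans a subbundle $U_i\subseteq\mathcal O^d$ of rank $b$, and column $j$ spans a subbundle $W_j$ of rank $a$.

\begin{lemma}\label{lem:spanning}
The general point of every component of $V$ is spanning.
\end{lemma}
\begin{proof}
Let $x$ be general on a component. Then all points of $V$ near $x$ define the same matroid as $x$. Suppose that row $i$ has rank $b'<b$. Let $J$ index the entries of this row that are not coloops of the row, and let $\Lambda$ be their span. Then $|J|-\dim\Lambda=\ell-b'>0$, and any $|J|-1$ of these entries still span $\Lambda$.

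Take $j\in J$ and an $a$-dimensional subspace $W$ containing column $j$. Adding a small vector of $W$ to $x_{ij}$ gives a point of $V$. Since the matroid does not change, $x_{ij}\ne0$ and $W\subseteq\Lambda$. Thus all columns indexed by $J$ lie in $\Lambda$, and every row has rank at most $\dim\Lambda+\ell-|J|=b'$. We therefore remain in $V$ if we apply an element of $\GL_d$ to one column $j\in J$ only. An element near the identity that moves $x_{ij}$ out of $\Lambda$ changes the matroid, a contradiction. The same argument applies to columns.
\end{proof}

\subsection{Lifts.}\label{sec:lifts}
The next notion comes from scene analysis \cite{Whiteley}, and has been applied to matroid varieties in \cite{LM1,DLLM}.

\begin{definition}
A \emph{lift} of an $\alpha\times\beta$ array $(x_{ij})$ in a vector space $N$ is a family of linear forms $f_1,\dots,f_\alpha,g_1,\dots,g_\beta$ on $N$ with $f_i(x_{ij})=g_j(x_{ij})$ for all $i,j$. It is \emph{trivial} if all $f_i$ are equal. The array is \emph{taut} if in every lift all the $f_i$ and $g_j$ are equal.
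\end{definition}

Tautness says that a linear system has the largest possible rank, so it is an open condition. Likewise, having only trivial lifts is open among arrays with prescribed column ranks.

\begin{lemma}\label{lem:lift}
Let $K$ be an infinite field, $1\le m\le r$ and $\alpha>m$. If $\beta(\alpha-m)\ge r(\alpha-1)$, then a general $\alpha\times\beta$ array in $K^r$ with columns of rank $m$ has only trivial lifts. If $m=r$, it is taut. In particular, a general array in $K^m$ with $\alpha,\beta\ge2m$ is taut.
\end{lemma}
\begin{proof}
Write $x_{ij}=G_j\xi_{ij}$ with $\xi_{ij}\in K^m$ and linear maps $G_j:K^m\to K^r$. Consider the system $f_i(G_j\xi_{ij})=g_j(\xi_{ij})$ in forms $f_i$ on $K^r$ and $g_j$ on $K^m$. It always has the $r$-dimensional space of solutions $f_i=f$, $g_j=fG_j$. By semicontinuity it suffices to find one choice of the $G_j$ and $\xi_{ij}$ with no other solution.

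List the pairs $(c,i)\in[r]\times[\alpha-1]$ lexicographically and cut the list into consecutive pieces of length $\alpha-m$, the last possibly shorter. There are at most $\beta$ pieces, and we assign them to distinct columns. For each pair $(c,i)$ in the piece of column $j$, draw the edge $\{i,i+1\}$ with colour $c$ on the vertex set $[\alpha]$. If $m=1$, this gives one monochromatic path. If $m\ge2$, there are at most $\alpha-2$ edges, and they form one monochromatic path or two vertex-disjoint ones. In every case the graph has at least $m$ connected components.

We can therefore choose $\xi_{1j},\dots,\xi_{\alpha j}$ spanning $K^m$, constant on each path, and with independent values on different paths. Let $G_j$ send the value on a path of colour $c$ to the basis vector $e_c$. For a column without a piece, take any $G_j$ and any spanning $\xi_{ij}$. The system now gives $f_i(e_c)=f_{i+1}(e_c)$ for all $(c,i)$. So the $f_i$ are equal, and they determine the $g_j$.
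\end{proof}

\subsection{The cloning theorem.}\label{sec:cloning}
Let $I,J$ be finite sets and fix integers $m_{uw}$ for $u\in I$, $w\in J$. The \emph{configuration scheme} $\MC$ parametrizes $b$-dimensional subspaces $U_u$ and $a$-dimensional subspaces $W_w$ with $\dim(U_u\cap W_w)=m_{uw}$. It is locally closed in a product of Grassmannians. Its points over a local ring are the families of summands for which each $U_u+W_w$ is a summand of rank $a+b-m_{uw}$. Then $U_u\cap W_w$ is a summand of rank $m_{uw}$, whose formation commutes with base change.

Partition the rows into nonempty classes indexed by $I$, and the columns into nonempty classes indexed by $J$. Let $\ME\to\MC$ be the vector bundle of arrays with $x_{ij}\in U_u\cap W_w$ whenever $i$ has class $u$ and $j$ has class $w$. For given $u,w$, these entries form the \emph{$(u,w)$-tile}. Let $\ME^\circ\subseteq\ME$ be the open subscheme on which:
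\begin{itemize}
\item[(E1)] The array is spanning.
\item[(E2)] If $U_u\cap W_w\neq0$ and $U_u+W_w$ is a proper subspace, then the $(u,w)$-tile is taut in $U_u\cap W_w$.
\item[(E3)] If class $u$ has more than one row, then $U_u$ is the sum of the $W_w$ contained in it. If class $w$ has more than one column, then $W_w$ is the intersection of the $U_u$ containing it.
\end{itemize}

\begin{theorem}[Cloning Theorem]\label{thm:cloning}
The natural morphism $\ME^\circ\to\MV$ is an open immersion.
\end{theorem}
\begin{proof}
The spanning part of $\ME$ is the locally closed subscheme of $\MV^\spn$ on which $U_i$ and $W_j$ depend only on the classes of $i$ and $j$ and form a point of $\MC$. Let $(R,\fm,\kappa)$ be the local ring of $\MV$ at a point of $\ME^\circ$, and let $\fa\subseteq\fm$ be the ideal of this subscheme. We must show that $\fa=0$. By Nakayama's lemma we may replace $R$ by $R/\fm\fa$, so that $\fa$ is a $\kappa$-vector space.

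Let row $i$ have class $u$ and column $j$ have class $w$, and write $\bar U,\bar W$ for the reductions of $U_i,W_j$. Modulo $\fa$, the summands $U_i$ and $W_j$ meet in a summand $N$ of rank $m_{uw}$, which depends only on $u$ and $w$. Lift $v\in N$ to $v'\in U_i$ and to $v''\in W_j$. The difference $v'-v''\in\kappa^d\otimes\fa$ is well defined modulo $(\bar U+\bar W)\otimes\fa$. Since $\fm\fa=0$, we obtain a linear map
\[
\theta_{ij}:\ \bar U\cap\bar W\longrightarrow \big(\kappa^d/(\bar U+\bar W)\big)\otimes\fa .
\]
As $x_{ij}$ lies in both $U_i$ and $W_j$, we have $\theta_{ij}(\bar x_{ij})=0$. If $\theta_{ij}=0$, then a basis of $N$ lifts to $U_i\cap W_j$, and so $U_i+W_j$ is a summand of rank $a+b-m_{uw}$.

Fix a reference row $i_0$ in class $u$ and a reference column $j_0$ in class $w$. The same construction, applied to $(U_i,U_{i_0})$ and to $(W_j,W_{j_0})$, gives maps
\[
\varphi_i:\bar U\to(\kappa^d/\bar U)\otimes\fa,\qquad \psi_j:\bar W\to(\kappa^d/\bar W)\otimes\fa .
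\]
They vanish exactly when $U_i=U_{i_0}$ and $W_j=W_{j_0}$, respectively. Let $\varphi_i'$ and $\psi_j'$ be the induced maps with the same source and target as $\theta_{ij}$. By construction,
\[
\theta_{ij}=(\theta_{i_0j_0}+\varphi_i')-\psi_j'.
\]
Hence each coordinate of the family $(\theta_{i_0j_0}+\varphi'_i,\ \psi_j')_{i,j}$ is a lift of the $(u,w)$-tile. By (E2), all these maps equal $\psi'_{j_0}=0$. For the pairs not covered by (E2), their source or target is zero. Taking $i=i_0$ gives $\theta_{i_0j_0}=0$, and so all $\varphi_i'$, $\psi_j'$ and $\theta_{ij}$ vanish.

Now consider the pairs with $\bar W\subseteq\bar U$. For these, $\varphi_i$ vanishes on $\bar W$, and $\psi_j$ takes values in $(\bar U/\bar W)\otimes\fa$. By (E3), all $\varphi_i$ and $\psi_j$ are zero. So the equations of $\ME$ hold over $R$, that is, $\fa=0$.
\end{proof}

\section{Universal grid varieties}\label{sec:universal}

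We call $(d,s,t)$ \emph{wild} if neither $s=t=2$ nor $s=t=d$. Equivalently, either $a<b$, or $2\le a=b\le d-2$. We call it \emph{positively wild} if in addition $s\ge3$ and $(s,t)\ne(3,3)$.

\begin{theorem}\label{thm:universal}
Let $(d,s,t)$ be wild and let $Z$ be an affine scheme. For all sufficiently large $k$ and $\ell$ there are an open subscheme $\Omega\subseteq\MV^\spn$ and a tower $\Omega\to Z$. Both are invariant under $\GL_d$ and under rescaling of the entries. If $(d,s,t)$ is positively wild, then $\Omega$ can be chosen to consist of loopless arrays.
\end{theorem}

We deduce the theorem from the following proposition, which is proved afterwards.

\begin{proposition}\label{prop:config}
Let $(d,s,t)$ be wild and let $M$ be as in Theorem~\ref{thm:mnev}. There are a configuration scheme $\MC$, a $\GL_d$-stable open subscheme $\MD\subseteq\MC$ and an invariant tower $\MD\to\MR_M$ with the following property. On $\MD$, every $U_u$ is the sum of the $W_w$ contained in it, and every $W_w$ is the intersection of the $U_u$ containing it. In the positively wild case all $m_{uw}$ are positive.
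\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Choose $M$ for $Z$ by Theorem~\ref{thm:mnev}, and $\MD$ by Proposition~\ref{prop:config}. For $k\ge2a|I|$ and $\ell\ge2a|J|$, choose classes of size at least $2a$. Let $\Omega$ be the part of $\ME^\circ$ lying over $\MD$. It is open in $\MV^\spn$ by Theorem~\ref{thm:cloning}.

Consider a general array in a geometric fibre of $\ME$ over $\MD$. Condition (E3) holds by the proposition, and (E2) holds by Lemma~\ref{lem:lift}, since $m_{uw}\le a$. If $W_w\subseteq U_u$, then each row and each column of the $(u,w)$-tile spans $W_w$. Together with (E3), this gives (E1). So $\Omega$ meets every fibre, and $\Omega\to\MD\to\MR_M\to Z$ is a tower. All the conditions used are invariant. If every $m_{uw}$ is positive, we may also impose $x_{ij}\ne0$ for all $i,j$.
\end{proof}

\subsection{Framed configurations.}
We will place all subspaces between two members $A\subset F$ of a flag, where they become points and hyperplanes of $F/A$. The difficulty is that a deformation of the configuration need not respect any such flag. We prevent this with auxiliary points and hyperplanes.

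Let $E$ be a vector space of dimension $n\ge3$. Its points are its one-dimensional subspaces. The lines of $M$ are all its flats of rank two. A \emph{framed configuration} in $E$ is built in three steps.
\begin{enumerate}
\item Choose $n-3$ hyperplanes meeting in a three-dimensional subspace $\Pi$, a realization of $M$ by points of $\Pi$, and for each line of $M$ a hyperplane that meets $\Pi$ exactly in that line. We call these points and hyperplanes \emph{old}. Every old point lies on an old hyperplane, and every old hyperplane contains an old point.

\item Choose a simplex, with vertices $P_1,\dots,P_n$ spanning $E$ and opposite facets $P_1^*,\dots,P_n^*$. Take coordinates with $P_i=\langle e_i\rangle$, and write old points as vectors $p$ and old hyperplanes as covectors $h$. We require all their coordinates to be nonzero, and
\begin{equation}\label{eq:general}
p_1h_1+p_jh_j\ne0,\qquad p_1p_j'\ne p_jp_1',\qquad h_1h_j'\ne h_jh_1'
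\end{equation}
for $2\le j\le n$ and all old $p\ne p'$ and $h\ne h'$. A general simplex satisfies these conditions. For the first one, note that we can choose $P_1^*\not\supseteq p$, then $P_j\subseteq h\cap P_1^*$ because $n\ge3$, and $P_1\not\subseteq h$.

\item For $2\le j\le n$, add the \emph{new} point $q_{h,j}=\langle h_je_1-h_1e_j\rangle$ for every old $h$, and the \emph{new} hyperplane $g_{p,j}=\{z:p_jz_1=p_1z_j\}$ for every old $p$.
\end{enumerate}

By \eqref{eq:general}, all these points are distinct, all these hyperplanes are distinct, and the incidences do not depend on the choices. Apart from those among the old elements and those within the simplex, they are exactly the ones visible in
\begin{equation}\label{eq:determined}
p=\bigcap_{j=2}^n g_{p,j},\qquad h=\sum_{j=2}^n q_{h,j},\qquad g_{p,j}=p+\sum_{i\ne1,j}P_i,\qquad q_{h,j}=h\cap\bigcap_{i\ne1,j}P_i^*.
\end{equation}
In particular, each hyperplane is the sum of the points on it, and each point is the intersection of the hyperplanes through it.

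A realization of $M$ in $\Pi$ amounts to a point of $\MR_M$ together with a projective frame of $\Pi$. So the framed configurations form a tower over $\MR_M$. By Lemma~\ref{lem:local}, a family of points and hyperplanes over a local ring that has the prescribed incidences, and reduces to a framed configuration, is itself a framed configuration.

\begin{proof}[Proof of Proposition~\ref{prop:config}]
\textbf{Case 1.} Assume $a<b$, and put $n=b-a+2\ge3$. Let $\MD$ parametrize flags $A\subset F$ of dimensions $a-1$ and $b+1$ together with a framed configuration in $F/A$. This is a tower over $\MR_M$. Let the $W_w$ be the preimages of the points and the $U_u$ the preimages of the hyperplanes; we keep the same names for them. Then $m_{uw}=a$ for incident pairs and $m_{uw}=a-1$ for the others. This defines $\MD\to\MC$. It is injective on points over local rings, because $A=P_1\cap P_1^*$ and $F=P_1+P_1^*$.

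To see that it is an open immersion, take a point of $\MC$ over a local ring whose reduction comes from $\MD$. For each $i$, the summand $P_i\cap P_i^*$ has rank $a-1$ and lies in every facet. By Lemma~\ref{lem:local}(ii) it equals $A:=\bigcap_jP_j^*$. Dually, $P_i+P_i^*$ is a summand of rank $b+1$ and equals $F:=\sum_jP_j$. So all vertices and facets lie between $A$ and $F$. By the same lemma, \eqref{eq:determined} holds over the ring.

Since $n\ge3$, every new hyperplane contains a vertex, and hence contains $A$. By \eqref{eq:determined}, every old point contains $A$. Therefore so does every old hyperplane, and then, by \eqref{eq:determined}, every new point. Dually, $F$ contains in turn the new points, the old hyperplanes, the old points and the new hyperplanes. We thus have a framed configuration in $F/A$, as required.

\smallskip\noindent
\textbf{Case 2.} Assume $2\le a=b\le d-2$, and put $n=3$. Choose a flag $A\subset F$ of dimensions $a-2$ and $a+1$ and a framed configuration in $F/A$. Its points give subspaces $p$ of dimension $a-1$, and its hyperplanes give subspaces $h$ of dimension $a$. Here $p$ and $h$ range over all elements of the configuration. For each $p$ choose an $a$-dimensional subspace $\hat p\supset p$, so that $\hat p\cap F=p$ and $\hat p\cap\hat p'=A$ for $p\ne p'$. General choices work because $d\ge a+2$. These data form a tower $\MD$ over $\MR_M$.

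Let $I=J$ index all the subspaces $h$ and $\hat p$, and put $U_u=W_u$. Then $m_{uu}=a$. Two distinct subspaces $h,h'$ meet in dimension $a-1$, and so do $\hat p$ and $h$ when $p\subset h$. All other pairs meet in dimension $a-2$. This defines $\MD\to\MC$, which is again injective on points over local rings.

Take a point of $\MC$ over a local ring whose reduction comes from $\MD$. Since $m_{uu}=a$, we have $U_u=W_u$. Put $F=P_1^*+P_2^*$, a summand of rank $a+1$. By Lemma~\ref{lem:local}(i), $P_3^*$ is the sum of its intersections with $P_1^*$ and $P_2^*$, and every other $h$ is the sum of its intersections with the three facets. So every $h$ lies in $F$.

For an incident pair, Lemma~\ref{lem:local}(ii) shows that the summand $\hat p\cap h$ equals $\hat p\cap F$. It is thus independent of $h$, and we call it $p$. For a nonincident pair, $p+h=F$ by Lemma~\ref{lem:local}(i). We can now apply Case~1 inside $F$, with $(a-1,a,a+1)$ in place of $(a,b,d)$. It provides $A$ and the framed configuration. The remaining conditions on the $\hat p$ are open, so the point comes from $\MD$.

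\smallskip
In Case~1 the statement about sums and intersections was noted after \eqref{eq:determined}, and in Case~2 it follows from $U_u=W_u$. The least $m_{uw}$ is $a-1$ in Case~1 and $a-2$ in Case~2. It is positive exactly for the positively wild triples.
\end{proof}

\subsection{Rational points.}
We use two known results. The Lang--Nishimura theorem says that if a $\QQ$-variety with a smooth rational point has a rational map to a projective $\QQ$-variety, then the latter has a rational point \cite[Theorem~3.6.11]{Poonen2}. Poonen \cite{Poonen1} proved that if the existence of a rational point is decidable for smooth projective geometrically integral $\QQ$-varieties, then it is decidable for all $\QQ$-varieties. His proof is a Turing reduction.

\begin{corollary}\label{cor:rational}
Fix a wild triple $(d,s,t)$.
\begin{itemize}
\item[(i)] Every irreducible variety defined over $\overline\QQ$ is stably birational to a component of $V$ for all large $k,\ell$.
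\item[(ii)] For all large $k,\ell$, the scheme $\MV$ is not reduced, and $V$ has a component defined over $\QQ$ that has Zariski dense real points and no smooth rational point.
\item[(iii)] The following problem is Turing equivalent to Hilbert's tenth problem over $\QQ$: given $k,\ell$ and equations over $\QQ$ for a component of $V$, decide whether this component has a smooth rational point.
\end{itemize}
For a positively wild triple, all components in these statements can be taken to be loopless.
\end{corollary}
\begin{proof}
The closures of the components of $\Omega$ are components of $V$. For (i), an affine open subset of the given variety is a component of an affine $\QQ$-scheme. For (ii), apply Theorem~\ref{thm:universal} to a nonreduced scheme and to the conic $u^2+v^2=3$. This conic has dense real points and its projective closure has no rational point, so the Lang--Nishimura theorem applies.

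In (iii), the Jacobian criterion reduces the problem to Hilbert's tenth problem. Conversely, let $\bar Z$ be smooth, projective and geometrically integral, and cover it by finitely many nonempty affine open sets $Z_\nu$. Our constructions are effective, so by elimination we can compute the closures $Y_\nu$ of towers $\Omega_\nu\to Z_\nu$. Each $Y_\nu$ is a component. A rational point of $Z_\nu$ lifts to $\Omega_\nu$, which is smooth. A smooth rational point of $Y_\nu$ gives a rational point of $\bar Z$ by the Lang--Nishimura theorem. So $\bar Z(\QQ)\ne\emptyset$ if and only if some $Y_\nu$ has a smooth rational point, and Poonen's theorem completes the proof.
\end{proof}

\section{Rational grid varieties}\label{sec:rational}

In this section a \emph{partition} is a partition of the set of all $k+\ell$ rows and columns. A block has \emph{size} $\alpha\times\beta$ if it has $\alpha$ rows and $\beta$ columns. It is \emph{mixed} if $\alpha,\beta\ge1$ and \emph{thick} if $\alpha,\beta\ge2$. The results here are set-theoretic.

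\subsection{Grids of points and grids of hyperplanes.}
Let $s=t\in\{2,d\}$, and let $\pi$ be a partition whose blocks are mixed or singletons. Choose an $a$-dimensional subspace for each block, so that a row and a column in different blocks receive different subspaces. Then choose each $x_{ij}$ in the intersection of the subspaces of $i$ and $j$. These arrays form an irreducible family, whose closure we denote by $V_\pi\subseteq V$.

\begin{theorem}\label{thm:hyperplane}
The components of $V$ are the varieties $V_\pi$ for the following partitions $\pi$. They are pairwise distinct and rational over $\QQ$.
\begin{itemize}
\item[(i)] For $s=t=2$: all blocks are mixed.
\item[(ii)] For $s=t=d\ge3$: every block is a singleton or has size $\alpha\times\beta$ with $\alpha\beta\ge(d-1)(\alpha+\beta-1)$, and no block other than the whole set contains all rows or all columns.
\end{itemize}
\end{theorem}

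Part (i) is Fink's theorem \cite{Fink}. Part (ii) concerns paving matroids in which each point lies on two dependent hyperplanes. To our knowledge, descriptions by partitions in this setting, at least for $d=3$, are due to Liwski and Mohammadi, in the line of work that begins with \cite{LM1,LM2}. We claim no priority for it, and include a proof since it is short and is needed below.

\begin{proof}[Proof of (ii)]
Put $r=d-1\ge2$. A spanning array lies in $V_\pi$, where the blocks of $\pi$ are the connected components of the graph joining $i$ to $j$ when $U_i=W_j$. By Lemma~\ref{lem:spanning}, every component is a $V_\pi$ whose general point $x$ is spanning. Fix such a $\pi$ and $x$.

Suppose that a block with hyperplane $H$ has $\alpha\beta<r(\alpha+\beta-1)$. Counting equations, its subarray has a lift $(f_i,g_j)$ on $H$ in which not all forms are equal. Choose $v\notin H$. Replace the hyperplanes of the rows and columns of this block by the graphs of $\varepsilon f_i(\cdot)v$ and $\varepsilon g_j(\cdot)v$ over $H$, and its entries by $x_{ij}+\varepsilon f_i(x_{ij})v$. Every other affected entry lies in two distinct hyperplanes, so it can follow them continuously. This deforms $x$ within $V$ and out of $V_\pi$. So $V_\pi$ is not a component.

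Now let $\pi$ be any partition whose blocks satisfy the inequality. Each block that is not a singleton then has $\alpha,\beta>r$, so its rows and columns generically have rank $r$. Let row $i$ be a singleton. If all columns lie in one block, this row lies in two distinct hyperplanes, and $V_\pi$ has no spanning point. Otherwise its $\ell>r$ entries are general vectors in hyperplanes $U_i\cap W_j$ of $U_i$, two of which are distinct. Any $r-1$ of the other entries are independent, and one of these two completes them to a basis. The same holds for columns. So the last condition in (ii) says precisely that the general point of $V_\pi$ is spanning.

Finally, let $\pi$ satisfy both conditions, and take the classes induced by $\pi$. At a general point (E1) and (E3) hold, and (E2) holds by Lemma~\ref{lem:lift}. By Theorem~\ref{thm:cloning}, $V_\pi$ is a component. It is birational to a vector bundle over a product of projective spaces, and its general point determines $\pi$.
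\end{proof}

\subsection{Grids of lines.}
Let $s=t=3$ and $d\ge4$. This triple is wild, but its loopless components can be listed. Up to rescaling the entries, a loopless array is an array of points of $\PP^{d-1}$ with collinear rows and collinear columns. We use the closures of the following irreducible families.
\begin{itemize}
\item[(P)] \emph{Planar arrays.} Take the images of $V_\pi$ under linear maps $\CC^3\to\CC^d$, for a partition $\pi$ as in Theorem~\ref{thm:hyperplane}(ii) with $d=3$.
\item[(Q)] \emph{Quadric.} Take $x_{ij}=g(\xi_i\otimes\eta_j)$ with $\xi_i,\eta_j\in\CC^2$ and $g:\CC^2\otimes\CC^2\to\CC^d$ injective.
\item[(S)] \emph{Two skew lines.} Split the rows into two nonempty parts. Rows in the same part are equal, and they are arbitrary sequences of collinear points. There is also the transposed family.
\item[(T)] \emph{Two planes.} Take a partition $B_0,B_1,B_2$ with $B_1,B_2$ mixed, independent vectors $o,o',e_1,e_2$ and scalars $\xi_i,\eta_j$. Inside $B_0$ the entries are arbitrary points of the line $oo'$. Inside $B_1$ they are $e_1+\xi_io'+\eta_jo$, and inside $B_2$ they are $e_2+\xi_io+\eta_jo'$. For $i,j$ in different blocks, the entry is $o$ if $i\in B_1$ or $j\in B_2$, and is $o'$ otherwise. Exchanging $B_1$ and $B_2$ gives the same family.
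\item[(C)] \emph{Cone.} Take a partition into $m\ge3$ mixed blocks, a point $o$, and a line through $o$ for each block. Inside a block the entries are arbitrary points of its line. All other entries are $o$.
\end{itemize}
Each family is rational over $\QQ$, as its points and lines can be chosen successively in linear spaces. In (Q) one first normalizes three of the $\xi_i$ and three of the $\eta_j$.

\begin{theorem}\label{thm:lines}
Let $s=t=3$ and $d\ge4$. The following is an irredundant list of the loopless components of $V$:
\begin{itemize}
\item all families {\rm(P)}, and the family {\rm(Q)};
\item the families {\rm(S)} if $\ell\ge4$, and their transposes if $k\ge4$;
\item the families {\rm(T)} in which $B_0$ is thick;
\item the families {\rm(C)}, except those with $m=3$ and at most one thick block, and, when $d=4$, those with $m\le5$ and no thick block.
\end{itemize}
\end{theorem}

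\begin{proof}
\textbf{Step 1: the families cover the loopless spanning arrays.} Here we allow any $\ell$ in (S) and any $B_0$, possibly empty, in (T). Coplanar arrays are covered by Theorem~\ref{thm:hyperplane}. Consider an array that is not coplanar. Every row line $U_i$ meets every column line $W_j$.

Suppose that the $U_i$ meet pairwise. Being not coplanar, they share a point $o$, and every line that meets them all passes through $o$. So $x_{ij}=o$ unless $U_i=W_j$. As the array is spanning, it is of type (C). The same holds if the $W_j$ meet pairwise.

Otherwise we may assume that $U_1,U_2$ are skew and that $W_1,W_2$ are skew. Then $x_{11},x_{12},x_{21},x_{22}$ are independent, and we can write
\[
U_i=\langle \alpha_ix_{11}+\alpha_i'x_{21},\ \beta_ix_{12}+\beta_i'x_{22}\rangle,\qquad
W_j=\langle \gamma_jx_{11}+\gamma_j'x_{12},\ \delta_jx_{21}+\delta_j'x_{22}\rangle .
\]
These lines meet if and only if the vectors $u_i=(\alpha_i\beta_i',\alpha_i'\beta_i)$ and $w_j=(\gamma_j\delta_j',\gamma_j'\delta_j)$ are linearly dependent. Also, $u_i=0$ if and only if $U_i\in\{U_1,U_2\}$, and likewise for $w_j$. So if all $u_i$ vanish, or all $w_j$ vanish, the array is of type (S).

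In the remaining case all $u_i$ and $w_j$ are multiples of one vector. After rescaling $x_{22}$ or exchanging the first two rows, this vector is $(1,1)$ or $(1,0)$. For $(1,1)$ the lines belong to the two rulings of a smooth quadric, which is type (Q). For $(1,0)$ every line passes through $o=x_{11}$ or $o'=x_{22}$. Let $B_0$ consist of the lines through both. Let $B_1$ consist of the other rows through $o$ and the other columns through $o'$, and let $B_2$ be the rest. This is type (T), with $e_1=x_{12}$ and $e_2=x_{21}$.

By Lemma~\ref{lem:spanning}, the loopless components are the maximal members among these families.

\smallskip\noindent
\textbf{Step 2: the omitted families are redundant.} If $\ell=3$, then (S) lies in (Q), since any two triples of distinct collinear points are projectively equivalent. The transposed case is the same.

For (T), consider the arrays $o+\varepsilon v_je_1+\varepsilon u_ie_2+u_iv_jo'$, where $u_i,v_j$ are now scalars. They are of type (Q). Take $(u_i,v_j)$ to be $(\xi_i,\eta_j)$ on $B_0$, $(\varepsilon\xi_i,1/(\varepsilon\eta_j))$ on $B_1$, and $(1/(\varepsilon\xi_i),\varepsilon\eta_j)$ on $B_2$. As $\varepsilon\to0$, the points tend to the array of type (T) with entries $o+\xi_i\eta_jo'$ inside $B_0$. If $B_0$ is not thick, this is a general member of (T).

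For (C), suppose that $m=3$, or that $d=4$ and $m\le5$. Then $m$ general lines through $o$ can be written as $\langle o,\ e_0+\tau_\nu e_1+\tau_\nu^2e_2\rangle$, with $o,e_0,e_1,e_2$ independent and the $\tau_\nu$ distinct. The arrays
\[
(u_i-v_j)\,o+\varepsilon\big(e_0+\tfrac12(u_i+v_j)e_1+u_iv_je_2\big)
\]
are of type (Q). Take $u_i=\tau_\nu+\varepsilon\xi_i$ and $v_j=\tau_\nu-\varepsilon\eta_j$ on block $\nu$. The limit is of type (C), with coordinate $\xi_i+\eta_j$ along each line. It is general if no block is thick. Finally, if $m=3$ and only $B_0$ is thick, we obtain the general member of (C) from (T) by letting $o'$ tend to $o$ along a fixed line.

\smallskip\noindent
\textbf{Step 3: there are no other containments.} No family of another type lies in (P), as its general member is not coplanar. Suppose that the family (P) of $\pi$ lies in a listed family $Y$. Project to $\CC^3$. The image of $Y$ is irreducible and contains the component $V_\pi$, so its closure equals $V_\pi$. This excludes the other families (P). A general member of $V_\pi$ has no three distinct concurrent lines, and no two equal rows or columns. This excludes (S), (T) and (C). As a family of arrays of points, $V_\pi$ has dimension at least $2(k+\ell)$, while the image of (Q) has dimension at most $k+\ell+5$. This excludes (Q).

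The general member of each remaining family is spanning. Lines that coincide, or are concurrent, on a family remain so at every spanning point of its closure. On (Q), two rows have equal cross-ratios in any four columns in which both have distinct entries, and similarly with rows and columns exchanged. General members of (Q), (S) and (T) have skew lines, so they do not lie in (C). The other possibilities are as follows.
\begin{itemize}
\item A general member of (Q) has pairwise distinct lines. So it lies in neither (S) nor (T).
\item A general member of (S) has exactly two row lines, and its column lines are distinct from these and from each other. So it lies in no other (S) and in no (T). For $\ell\ge4$, cross-ratios exclude (Q).
\item A general member of (T) has at least three row lines and three column lines, which excludes (S). The cross-ratios of two rows of $B_0$, in two columns of $B_0$ and one column from each of $B_1,B_2$, exclude (Q). If it lies in the family of $B_0',B_1',B_2'$, then $B_0'\subseteq B_0$. A row or column of $B_0\setminus B_0'$ would have two equal entries inside $B_0$, so $B_0'=B_0$. The positions of the entries $o$ and $o'$ then give $\{B_1',B_2'\}=\{B_1,B_2\}$.
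\item Let $x$ be a general member of (C). It has at least three row lines and three column lines, which excludes (S). Another family (C) containing it would have a strictly finer partition, and this would force an entry inside a block of $x$ to be $o$.

Suppose that $x$ lies in (T). By Lemma~\ref{lem:persist} below, $B_0$ contains every thick block of $x$, and $B_0$ lies in a single block of $x$. So there is exactly one thick block. All lines lie in two planes through the line of this block, so $m=3$.

Suppose that $x$ lies in (Q). By Lemma~\ref{lem:persist}, no block is thick. Since $x$ has rank at most four, $m=3$ or $d=4$. If $d=4$, the lines lie on a quadric, which must be singular at $o$. Then $m$ general points of the plane lie on a conic, so $m\le5$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:persist}
Let $x^{(n)}\in V$ converge to a general member $x$ of a family {\rm(C)}. If two rows and two columns lie in one block, then they span the same line in $x^{(n)}$ for all large $n$.
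\end{lemma}
\begin{proof}
Number these rows and columns $1,2$. Rescale so that $x_{ij}=e+z_{ij}o$ for $i,j\le2$ and $x_{ij}=o$ outside the blocks, and put $L=\langle e,o\rangle$. Let $\Phi_n:\CC^4\to\CC^d$ send the basis vector $\epsilon_{ij}$ to $x_{ij}^{(n)}$. The limit $\Phi$ has image $L$, and its kernel is a complement of $N=\langle\epsilon_{11},\epsilon_{12}\rangle$. After applying elements of $\GL_d$ that tend to the identity, we may assume that $\Phi_n(N)=L$. Let $\Psi_n$ be $\Phi_n$ modulo $L$. If the lemma fails, then along a subsequence $\Psi_n\ne0$ and $\Psi_n/\|\Psi_n\|\to\Psi\ne0$, with $\Psi(N)=0$.

For $j=1,2$ put $y_j=(\epsilon_{1j}-\epsilon_{2j})/(z_{1j}-z_{2j})$, so that $\Phi(y_j)=o$. Let $i$ be a row in another block, with line $L'$. Column $j$ is spanned by its first two entries, so $x^{(n)}_{ij}=\Phi_n(y_j^{(n)})$ with $y_j^{(n)}\to y_j$. Fix a hyperplane $H\not\ni o$, and choose $c_n\to1$ with $v_n=x^{(n)}_{i1}-c_nx^{(n)}_{i2}\in H$. Modulo $L$, the vectors $v_n/\|\Psi_n\|$ tend to $\Psi(y_1-y_2)$.

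Suppose that this limit is nonzero. Then $v_n$ spans the intersection of $H$ with the line of row $i$. So $\langle v_n\rangle$ tends to $H\cap L'$, which is not in $L$. Hence $(L+L')/L$ is spanned by $\Psi(y_1-y_2)$. This cannot hold for all other blocks, because the lines of $x$ are not coplanar. Thus $\Psi(y_1-y_2)=0$.

Exchanging rows and columns gives a second vector of $\ker\Phi$ that is killed by $\Psi$. The two vectors are independent when $z_{11}+z_{22}\ne z_{12}+z_{21}$, which holds for general $x$. So $\Psi=0$, a contradiction.
\end{proof}

\begin{example}
Take the $3\times4$ grid with $s=t=3$. For $d=3$, Theorem~\ref{thm:hyperplane} allows only the partition into singletons and the partition with one block. These are the two components computed in \cite{PS}. For every $d\ge4$ there are six loopless components: these two, the family (Q), and three families (S).
\end{example}

\section{Conditional independence models}\label{sec:CI}

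Let $\MM\subseteq V(\RR)$ be the set of marginals on $(X,Y_1,Y_2)$ of the distributions that satisfy \eqref{eq:CI}. Here $x_{ij}$ is the vector of probabilities $P(X=c,Y_1=i,Y_2=j)$ for $c\in[d]$. Membership in $\MM$ is a condition on nonnegative ranks, but every real array of $V$ is represented in the model.

\begin{lemma}\label{lem:positive}
Every nonzero real array $x\in V$ can be moved into $\MM$ by an element of $\GL_d(\RR)$ and a real rescaling of its entries. If $x$ is loopless, the joint distribution of all five variables can be chosen strictly positive.
\end{lemma}
\begin{proof}
After a change of coordinates and a rescaling, every nonzero entry has coordinate sum one. Inside this affine hyperplane, the nonzero entries of column $j$ are strictly positive convex combinations of $a$ points $v_{jh}$. Likewise, those of row $i$ are strictly positive convex combinations of $b$ points $v'_{ih'}$. A contraction of the hyperplane towards the centre of the probability simplex extends to an invertible linear map. So we may assume that all $v_{jh}$ and $v'_{ih'}$ have positive coordinates. Write $x_{ij}=\sum_h\lambda_{ijh}v_{jh}=\sum_{h'}\mu_{ijh'}v'_{ih'}$ and put
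\[
P(c,i,j,h,h')=\frac{\lambda_{ijh}\,v_{jh}(c)\ \mu_{ijh'}\,v'_{ih'}(c)}{x_{ij}(c)},
\]
with $P=0$ when $x_{ij}=0$. Summing over $h'$ gives $\lambda_{ijh}v_{jh}(c)$, and summing over $h$ gives $\mu_{ijh'}v'_{ih'}(c)$. So the normalization of $P$ satisfies \eqref{eq:CI}.
\end{proof}

Recall that $V_0\subseteq V$ consists of the arrays whose entries span a space of dimension at most $b$. A distribution in $\MM$ with $X\perp\{Y_1,Y_2\}\mid H_2$ lies in $V_0$. For $s=2$ the next result is known; compare \cite{CMR,CMM}.

\begin{theorem}\label{thm:axiom}
The variety $V_0$ is irreducible. It is a component of $V$ if and only if
\[
(k-s+1)(\ell-t+1)\ \ge\ (s-2)(t-1).
\]
If $s=2$, it is the only loopless component. If $s\ge3$, then for all $k,\ell,d$ there is a strictly positive distribution in $\MM\setminus V_0$.
\end{theorem}
\begin{proof}
The variety $V_0$ consists of the linear images of arrays in $\CC^b$ with columns of rank at most $a$. So it is irreducible and rational, and its general point $x$ is spanning. We may assume that $x$ lies in $\CC^b\subset\CC^d$. The stated inequality is equivalent to $\ell(k-a)\ge b(k-1)$.

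Suppose that it holds. Let $x'\in V$ be near $x$, and let $y$ be its projection to $\CC^b$. The rows and columns of $y$ have the same ranks as those of $x'$, so each of the other $d-b$ coordinates of $x'$ is given by a lift of $y$. By Lemma~\ref{lem:lift} and openness, these lifts are trivial. Hence $x'\in V_0$, and $V_0$ is a component.

Suppose that it fails. The existence of suitable $g_j$ imposes $\ell(k-a)$ linear conditions on the $bk$ coefficients of $f_1,\dots,f_k$. So $x$ has a nontrivial lift. For $v\notin\CC^b$ and $\varepsilon\ne0$, the array $x_{ij}+\varepsilon f_i(x_{ij})v$ lies in $V$. Its rows span the graphs of the forms $\varepsilon f_i$, which are not all equal, so it is not in $V_0$. Hence $V_0$ is not a component.

If $s=2$, each entry of a loopless array is a multiple of an entry in the first row, so the array lies in $V_0$. If $s\ge3$, take $x_{ij}=g(\xi_i\otimes\eta_j)$ with general $\xi_i\in\RR^a$, $\eta_j\in\RR^b$ and $g:\RR^a\otimes\RR^b\to\RR^d$. This is a loopless point of $V$ of rank $\min(d,ab)>b$, and Lemma~\ref{lem:positive} applies.
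\end{proof}

We now regard all five variables as observed. For a table $P(c,i,j,h,h')$, let $M_{jh}$ be the $d\times k$ matrix obtained by fixing $j,h$ and summing over $h'$. Let $N_{ih'}$ be the $d\times\ell$ matrix obtained by fixing $i,h'$ and summing over $h$. The usual CI ideal of \eqref{eq:CI} is generated by the $2$-minors of these matrices. Let $\MW$ be its scheme.

\begin{theorem}\label{thm:observed}
Let $(d,s,t)$ be wild and let $Z$ be an affine scheme. For all large $k,\ell$, some open subscheme of $\MW$ is a tower over $Z$, and every real point of $Z$ is the image of a probability distribution in this subscheme. If $(d,s,t)$ is positively wild, this distribution can be chosen strictly positive.
\end{theorem}
\begin{proof}
Column $j$ of the marginal array is $\sum_hM_{jh}$. Its $(a+1)$-minors lie in the ideal of $2$-minors of the $a$ summands, by multilinearity and Laplace expansion. The same holds for rows. So marginalization is a morphism $\MW\to\MV$. We show that it is a tower over $\MV^\spn$.

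Work over a local ring, with a spanning marginal. Each $M_{jh}$ then has nonzero reduction, so its image is a summand of rank one. These $a$ summands decompose $W_j$ as a direct sum, and the $M_{jh}$ are the projections of column $j$ onto them. Conversely, every ordered decomposition of $W_j$ into summands of rank one gives such matrices. The decompositions form an open subscheme of a product of projective bundles, with nonempty fibres. The same applies to the $N_{ih'}$. It remains to choose, for each $(c,i,j)$, an $a\times b$ matrix with prescribed and compatible row and column sums. This is a trivial bundle of affine spaces.

The preimage of the subscheme $\Omega$ from Theorem~\ref{thm:universal} is therefore a tower over $Z$. A real point of $Z$ lifts to a real point of $\Omega$. The remaining statements follow from Lemma~\ref{lem:positive} and the invariance of $\Omega\to Z$.
\end{proof}

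\begin{example}
For $(d,s,t)=(3,2,3)$ the variable $H_1$ is constant. So the model
\[
X\perp Y_1\mid Y_2,\qquad X\perp Y_2\mid\{Y_1,H_2\}
\]
on four variables, with $X$ ternary and $H_2$ binary, satisfies Murphy's law as the state spaces of $Y_1$ and $Y_2$ grow. For $(d,s,t)=(4,3,4)$ the variables $X,H_1,H_2$ have four, two and three states. Every singularity at a real point of a $\QQ$-scheme then occurs, up to smooth factors, at a strictly positive distribution of the model \eqref{eq:CI}.
\end{example}

\begin{remark}
Take $Z=\operatorname{Spec}\QQ(\sqrt2)$ and a positively wild triple. For large $k,\ell$, Theorem~\ref{thm:observed} gives a strictly positive distribution satisfying \eqref{eq:CI} that is not a limit of rational distributions satisfying \eqref{eq:CI} on the same state spaces. This is a statement about fixed state spaces. It does not decide the rationality conjecture of Mat\'u\v{s} \cite{Matus} discussed in \cite[\S8]{CGMM}, in which the state spaces may be enlarged.
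\end{remark}

\end{document}
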